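# Cluster statistics of steady-state two-phase flow through selective junctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the tail of the non-wetting cluster distribution in a two-dimensional network model of steady-state two-phase flow. Each junction favours one of its outlets for the non-wetting fluid, with a strength $\epsilon$. At $\epsilon=0$ the clusters are those of ordinary percolation. We prove that an arbitrarily small $\epsilon$ changes this in two ways. First, below the threshold of the unbiased network, the probability of a cluster of at least $s$ nodes is $\exp[-\Theta(\min(s,\epsilon^{-2}s^{1/3}))]$. The lower bound holds for finite clusters at every saturation, so the cutoff is never exponential. Second, the transition in a window of size $L$ has a width of at least order $\epsilon L^{-1/2}$. Hence $\nu\ge2$, against $4/3$ for ordinary percolation. In three dimensions we obtain $\nu\ge1$, against $0.88$. The steady state therefore lies outside the ordinary percolation class, although its Fisher exponent cannot be below 2.

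## I. Introduction

Two immiscible fluids that are driven together through a porous medium settle into a steady state in which clusters continually break and merge. The sizes of these clusters matter for oil recovery, carbon storage and groundwater flow.

Ramstad and Hansen [1] simulated this state in a network of tubes. Near a critical saturation $S_c$ they described the non-wetting clusters by

$$n_s\propto s^{-\tau}e^{-s/s^*},\tag{1}$$

measured $\tau=1.92\pm0.04$, and concluded that the flow differs from ordinary percolation, where $\tau=187/91$. Experiments by Tallakstad *et al.* [2] were fitted by the same form with $\tau=2.07\pm0.18$, which is compatible with both values. Later work showed that the distribution does not depend on history [3] and that diffusion on critical clusters is anisotropic [4]. Most recently the configurations have been mapped numerically onto a spin glass [5]. To our knowledge, neither the cutoff in Eq. (1) nor the universality class has been derived for a disordered network carrying a flow.

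In this paper we prove results on both, for a reduced model that keeps the disorder and the conservation of each fluid. The conclusion of Ref. [1] holds in this model, but the difference shows up in the cutoff and in the exponent $\nu$. The reason is that fluid diverted at a junction is carried downstream. The saturation in a region is then set by what enters through its boundary, and it fluctuates much more than a bulk average would.

Our transport equation is a nonlinear relative of the $q$ model of bead packs [6], whose correlations are known [7]. Directed networks with quenched preferred outlets were studied in Ref. [8]. Once the correlations are known, the Harris criterion for diffusive disorder of Vojta and Dickman [9] suggests that they are relevant. Our bound on $\nu$ is of the kind introduced by Chayes, Chayes, Fisher and Spencer [10], whose theorem gives only $\nu\ge1$ in two dimensions. Non-exponential decay of connections is known for strongly correlated Gaussian fields [11]. We borrow the ideas of tilting the measure [12], counting bad blocks scale by scale [13,14], and compensating a perturbation by a shift of the noise [15].

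The model is meant for large capillary number and does not contain the full pressure dynamics. The value 1.92 was measured at small capillary number, and we do not compute a replacement for it.

Section II defines the model, and Section III treats the transient and the saturation field. The results on clusters are stated and proved in Section IV.

## II. Model

As in Ref. [1], the network is a square lattice at 45 degrees to the flow. The nodes are the integer points $v=(x,y)$ with $x+y$ even. Two tubes leave $v$, towards $v+(\pm1,1)$, and we call $v$ their source. The viscosities are matched, the tubes have equal resistance, and every tube carries the same total flux.

Let $f_e$ be the time-averaged non-wetting fractional flow in tube $e$, and let $u_v$ be the mean of $f_e$ over the two tubes entering $v$. The capillary barrier is lower in the wider throat, so the outlets do not share the non-wetting fluid equally. We model this by

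$$f_{v,\pm}=u_v\pm\zeta_v,\qquad \zeta_v=\epsilon\,\omega_v\,a(u_v).\tag{2}$$

This rule conserves both fluids. Its ingredients are the following.

- The quenched asymmetries $\omega_v$ are independent. Their density $\rho$ on $[-1,1]$ is even and non-increasing in $|\omega|$. An example is the normalized difference of two uniformly distributed radii. We write $b=\langle\omega^2\rangle$.
- The function $a$ is continuously differentiable on $[0,1]$, with $a(0)=a(1)=0$, $|a'|\le1$ and $a(u)\ge\kappa u(1-u)$ for some $\kappa>0$. An example is $a=u(1-u)$.
- The selectivity satisfies $0<\epsilon\le1/2$. Physically we expect $\epsilon\propto1/{\rm Ca}$.

Each tube holds $m\ge1$ slugs of fluid. Given the medium, the slugs in a snapshot are independent, and a slug in tube $e$ is non-wetting with probability $f_e$. A tube is *filled* if all its slugs are non-wetting, which has probability $f_e^m$. Clusters are sets of nodes joined by filled tubes, and $|\mathcal C|$ is the number of nodes in the cluster of the origin.

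The symbols $P$ and $\langle\cdot\rangle$ include the average over the medium. Constants $c,C>0$ may change from line to line. They may depend on $a,\rho,m$ and on fixed saturations and tolerances, but never on $\epsilon$ or on any size. "Small $\epsilon$" means below a constant of this kind.

### A. Boundary conditions

We are interested in the interior of a large reservoir. We inject a uniform mixture $u=S$ at the row $y=-T$, put $u=S$ and $\zeta=0$ upstream of it, and let $T\to\infty$. Since $\langle f_e\rangle=S$, the parameter $S$ is also the non-wetting saturation.

All estimates below are made at finite $T$ and are uniform in large $T$. They concern events involving finitely many tubes, so they survive the limit.

For $\epsilon=0$ we have bond percolation with $p=S^m$. Its threshold is $S_0=2^{-1/m}$ [16].

## III. Inlet transients

Define $\mathsf Ag(x)=\frac12[g(x-1)+g(x+1)]$ and $\nabla g(x)=\frac12[g(x-1)-g(x+1)]$. Row by row, Eq. (2) reads

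$$u_{y+1}=\mathsf Au_y+\nabla\zeta_y .\tag{3}$$

Let $p_t(x)$ be the distribution of a simple random walk after $t$ steps. Then

$$u=S+G*\zeta,\qquad G(x,t)=\nabla p_{t-1}(x)=\frac xt\,p_t(x)\quad(t\ge1),\tag{4}$$

with $G=0$ for $t\le0$. We call $t$ the lag. The Gaussian bound on $p_t$ gives

$$|G(x,t)|\le Ct^{-1}e^{-cx^2/t}.\tag{5}$$

For a finitely supported weight $V$ put $(G^\top V)_z=\sum_vV_vG(v-z)$. The identity $\|\nabla g\|_2^2=\|g\|_2^2-\|\mathsf Ag\|_2^2$ telescopes over the lags. For $V$ supported on one row it gives

$$\|G^\top V\|_2=\|V\|_2,\qquad \sum_{t>t_0}\sum_xG(x,t)^2=p_{2t_0}(0)\le \frac{C}{\sqrt{1+t_0}}.\tag{6}$$

In particular $\sum_zG(z)^2=1$.

Now compare two solutions $u,u'$ in the same medium, with inlets at $-T$ and $-T'<-T$. Let $e_t$ be the supremum over $T'$ of $\langle(u-u')^2\rangle$ in the row $-T+t$. Contributions from different nodes in Eq. (4) are orthogonal, and $|\zeta-\zeta'|\le\epsilon|u-u'|$ in the rows $y\ge-T$. Hence

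$$e_t\le\epsilon^2p_{2t}(0)+\epsilon^2\sum_{j=1}^t e_{t-j}\sum_xG(x,j)^2 .\tag{7}$$

Since $e_t\le1$, we get $\limsup e_t\le\epsilon^2\limsup e_t$, so $e_t\to0$.

The steady state therefore exists as a mean-square limit. It is a translation-covariant function of independent variables, so it is translation invariant and ergodic. The map $u\mapsto u\pm\epsilon\omega a(u)$ is increasing, so every $f_e$ increases with $S$. The threshold $S_c$ for an infinite cluster is thus well defined.

### A. Saturation development

By Eq. (6), different nodes of one row are uncorrelated in the steady state. Propagating with Eq. (3) gives, exactly,

$$\langle(u_v-S)(u_{v'}-S)\rangle=\langle\zeta^2\rangle\,p_{|y-y'|}(x-x').\tag{8}$$

The mean saturation of an $L\times L$ window thus fluctuates by $\epsilon L^{-1/2}$, not by $\epsilon L^{-1}$.

We need bounds that go beyond the variance. Call a field $\tilde\zeta$ a *centred noise* if it vanishes upstream of the inlet and if, given the upstream rows, its values in each row are independent, have mean zero and are bounded by $\epsilon$. The field $\zeta$ is one example. For $\delta=G*\tilde\zeta$ and $\ell>0$, Hoeffding's lemma applied row by row gives

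$$P\Big(\sum_vV_v\delta_v\ge\ell\Big)\le\exp\Big[-\frac{\ell^2}{2\epsilon^2\|G^\top V\|_2^2}\Big].\tag{9}$$

The same holds when $G$ is restricted to a range of lags.

**Lemma 1.** Let $\phi$ be a deterministic field with values in $[\alpha,1-\alpha]$. Let $\mathcal N_v$ be an event on which $u=\phi+\delta$ in the row of $v$ and in all upstream rows. For every integer $t\ge0$,

$$P\big(\mathcal N_v,\ \min(u_v,1-u_v)<\tfrac12\alpha4^{-t}\big)\le2e^{-\alpha^2(t+1)/8\epsilon^2}.\tag{10}$$

*Proof.* Since $a(u)\le\min(u,1-u)$, we have $f_{z,\pm}\ge u_z/2$. Iterating, $u_v\ge4^{-t}\sum_{z\in I}u_z$, where $I$ consists of the $t+1$ nodes from which $v$ is reached in $t$ steps. On $\mathcal N_v$, the bound $u_v<\alpha4^{-t}/2$ then forces $\sum_I\delta_z\le-\alpha(t+1)/2$. Apply Eqs. (9) and (6) with $V=-1_I$. The same argument applies to $1-u$. ∎

Summing over $t$, we find for small $\epsilon$

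$$\big\langle[u_v(1-u_v)]^{-2};\,\mathcal N_v\big\rangle\le C.\tag{11}$$

This also bounds the means of $a(u_v)^{-2}$ and of $[f_e(1-f_e)]^{-2}$ for the tubes leaving $v$.

### B. Displacing the saturation

A small bias at many junctions can build any smooth profile. Let $\Phi(\xi,\upsilon)$ be smooth and compactly supported, with $\int\Phi\,d\xi=0$ for each $\upsilon$. For an integer $w\ge1$ put

$$h(x,y)=-w\int_{-\infty}^{x/w}\Phi(\xi,y/w^2)\,d\xi,\qquad \psi=\nabla h,\qquad J_y=h_{y+1}-\mathsf Ah_y .\tag{12}$$

The value $\psi(x,y)$ is the mean of $\Phi(\cdot,y/w^2)$ over $[(x-1)/w,(x+1)/w]$. Because $\mathsf A$ and $\nabla$ commute, $\psi_{y+1}=\mathsf A\psi_y+\nabla J_y$. The support of $J$ has at most $Cw^3$ nodes, and we take $T$ so large that it lies downstream of the inlet. With Taylor's formula we obtain

$$\psi=G*J,\qquad |J_z|\le C/w,\qquad \sum_zJ_z^2\le Cw.\tag{13}$$

The saturation can thus be changed on $w^3$ nodes at a quadratic cost of only order $w$. Both of our results rest on this.

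## IV. Steady-state distributions

### A. Distribution of clusters

The number of clusters of size $s$ per node is $n_s=P(|\mathcal C|=s)/s$. Define

$$\Gamma(s)=\min\big(s,\ \epsilon^{-2}s^{1/3}\big).\tag{14}$$

**Result 1.** Fix $\alpha>0$. For small $\epsilon$, all $S\in[\alpha,1-\alpha]$ and all $s\ge1$,

$$\sum_{s'\ge s}s'n_{s'}=P(s\le|\mathcal C|<\infty)\ge e^{-C\Gamma(s)}.\tag{15}$$

For each fixed $S<S_0$, small $\epsilon$ and all $s\ge1$,

$$P(|\mathcal C|\ge s)\le2e^{-c\Gamma(s)}.\tag{16}$$

For each fixed $S>S_0$ and small $\epsilon$ there is an infinite cluster. In particular, $S_c\to S_0$ as $\epsilon\to0$.

Below $S_0$ this determines the exponent $1/3$, the prefactor $\epsilon^{-2}$ and the crossover size $s\sim\epsilon^{-3}$, the last two up to constants. Equation (15) excludes the exponential cutoff of Eq. (1) on both sides of $S_c$. It also excludes the tail $e^{-c\sqrt s}$ of supercritical ordinary percolation [16].

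### B. Fluctuations along clusters

A cluster can seek out the regions where the saturation is high. The next lemma limits how many such nodes it can collect.

**Lemma 2.** Fix $0<\eta\le1$ and a node $v_0$, and let $\delta=G*\tilde\zeta$ for a centred noise. Call $v$ *bad* if $|\delta_v|>\eta$. For small $\epsilon$ and all $n\ge1$,

$$P\begin{pmatrix}\text{some connected set of at most $n$ nodes}\\ \text{contains $v_0$ and at least $\eta n$ bad nodes}\end{pmatrix}\le e^{-cn^{1/3}/\epsilon^2}.\tag{17}$$

*Proof.* Put $R=n^{1/3}$. For each $r=1,2,4,\dots$ with $r\le R$, let $G_r$ be the part of $G$ with lags $r^2\le t<4r^2$, and let $\delta^r=G_r*\tilde\zeta$. The remainder $\delta^{\rm far}$ has lags above $R^2$.

By Eqs. (6) and (9), the probability that $|\delta^{\rm far}_v|>\eta/2$ at some node within $n$ steps of $v_0$ is at most $CR^6e^{-cR/\epsilon^2}$.

Suppose that this does not happen, and set

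$$\eta_r=\frac{\eta}{30}\big[r^{-1/4}+(r/R)^{1/4}\big],\qquad\text{so that}\quad\sum_r\eta_r<\frac\eta2 .$$

Every bad node of the set has $|\delta^r_v|>\eta_r$ for some $r$. Hence, for some $r$, at least $\eta_rn$ nodes of the set have this property. Tile the plane by blocks of width $r$ and length $r^2$. At least $k=\lceil\eta_rn/r^3\rceil$ of these nodes lie in distinct blocks.

Fix $k$ nodes in distinct blocks, and let $V=\pm1$ on them. By Eq. (5), $|G_r|\le Cr^{-2}e^{-cx^2/r^2}$, and only lags below $4r^2$ occur. Therefore $\|G_r^\top V\|_\infty\le Cr^{-2}$ and $\|G_r^\top V\|_1\le Ckr$, which gives

$$\|G_r^\top V\|_2^2\le Ck/r.\tag{18}$$

By Eq. (9), the probability that $\sum_vV_v\delta^r_v\ge k\eta_r$ is at most $\exp(-ck\eta_r^2r/\epsilon^2)$.

It remains to count the choices. A walk of at most $2n$ steps from $v_0$ covers the connected set. List the $k$ nodes in the order of first visit. The $2k$ coordinates of the successive displacements have absolute values adding up to at most $4n$. Including the signs of $V$, the number of choices is at most

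$$2^k\,4^k\binom{4n+2k}{2k}\le(Cn/k)^{2k}\le(Cr^3/\eta_r)^{2k}.$$

Since $\eta_r\ge\eta r^{-1/4}/30$, the logarithm of this number is at most $Ck(1+\ln r)$, while $\eta_r^2r\ge c\sqrt r$. For small $\epsilon$ the count is therefore absorbed in the exponent. The scale $r$ then contributes at most

$$\exp\big(-c\,\eta_r^3\,n/r^2\epsilon^2\big)\le\exp\big[-cR\,(R/r)^{5/4}/\epsilon^2\big],$$

where we used $\eta_r\ge\eta(r/R)^{1/4}/30$. Summing over $r$ and adding the far part proves Eq. (17) for small $\epsilon$. ∎

We combine this with a property of ordinary bond percolation on the square lattice. For $p'<1/2$, the cluster of a vertex has at least $n$ bonds with probability at most $e^{-c'n}$ (Ref. [16], Theorems 6.75 and 11.11).

Take $p<p'<1/2$, and open each bond that is closed at $p$ with probability $\pi_0=(p'-p)/(1-p)$, as in Ref. [17]. A set with at most $2\lambda n$ closed bonds becomes fully open with probability at least $\pi_0^{2\lambda n}$. Choosing $\lambda\in(0,1)$ small, we obtain:

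**(B)** At $p<1/2$, the probability that a given vertex lies in a connected set of $n$ bonds with at most $2\lambda n$ of them closed is at most $\pi_0^{-2\lambda n}e^{-c'n}\le e^{-cn}$.

A *dual path* is a self-avoiding path between faces of the network. Each of its steps crosses one tube.

**Lemma 3.** Let $\phi$ be deterministic and equal to a constant $S'\in(0,1)$ on a set $\mathcal R$ of nodes. Let $\mathcal N$ be an event on which $u=\phi+\delta$ everywhere. For small $\epsilon$, the intersection of $\mathcal N$ with either event below has probability at most $2e^{-c\Gamma(n)}$.

(i) For $S'<S_0$: a given node lies in a tree of $n$ nodes of $\mathcal R$ whose tubes are all filled.

(ii) For $S'>S_0$, with a suitable $\lambda=\lambda(S')\in(0,1)$: a dual path of $n$ steps starts at a given face, crosses only tubes with source in $\mathcal R$, and crosses fewer than $\lambda n$ filled tubes.

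*Proof.* Let tube $e$ be filled when $U_e\le f_e^m$, with independent uniform variables $U_e$. Choose $\eta_0$ so small that $p=(S'+2\eta_0)^m<1/2$ in case (i), and $p=(S'-2\eta_0)^m>1/2$ in case (ii). Call $e$ open if $U_e\le p$.

Take $\lambda$ from (B), applied to the open tubes in case (i) and to the dual bonds of the closed tubes in case (ii). Put $\eta=\min(\eta_0,\lambda/12)$ and require $\epsilon\le\eta$. On $\mathcal N$, a tube whose source is in $\mathcal R$ and is not bad has $|f_e-S'|\le2\eta_0$.

In case (i) we may assume $n\ge2$. Outside the event of Lemma 2, the tree has fewer than $2\eta n\le2\lambda(n-1)$ tubes with a bad source. Its other tubes are open, so (B) applies.

In case (ii), the corners of the visited faces form a connected set of at most $6n$ nodes. Outside the event of Lemma 2 for this size, fewer than $12\eta n\le\lambda n$ crossed tubes have a bad source. Outside the event in (B), more than $2\lambda n$ crossed tubes are open. More than $\lambda n$ of them are then filled. ∎

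Equation (16) is case (i) with $\phi=S$.

Now let $S>S_0$, and write $\Lambda_L=\{|x|,|y|\le L\}$. If no infinite cluster meets $\Lambda_L$, then a dual circuit of some length $n\ge L$ surrounds $\Lambda_L$ and crosses no filled tube. By case (ii) this has probability at most $\sum_{n\ge L}Cn^2e^{-c\Gamma(n-1)}$, which is below 1 for large $L$. So an infinite cluster exists.

### C. Formation of large clusters

We now prove Eq. (15). Fix a path of $s$ nodes starting at the origin. Require its tubes to be filled, and all other tubes touching it not to be filled. Jensen's inequality and Eq. (11) give

$$P(|\mathcal C|=s)\ge\exp\Big[-Cs\,\sup_e\big\langle|\ln f_e|+|\ln(1-f_e)|\big\rangle\Big]\ge e^{-Cs}.\tag{19}$$

This proves Eq. (15) for $s\le(K_0/\epsilon)^3$, for any fixed constant $K_0$. For larger $s$ we create a lane of high saturation inside a shell of low saturation.

*The profile.* Fix $0<S_-<S_0<S_+<1$. Take $\lambda=\lambda(S_+)$ from Lemma 3 and put $w=\lceil(s/\lambda)^{1/3}\rceil$, so that $w\ge K_0/\epsilon$. Choose $\Phi$ such that $S+\Phi=S_+$ on $[-2,2]^2$ and $S+\Phi=S_-$ on $[-6,6]^2\setminus(-3,3)^2$.

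We spread the part of $\Phi$ that enforces $\int\Phi\,d\xi=0$ over a wide region. Then $S+\Phi$ stays in an interval $[\alpha',1-\alpha']$, and $\alpha'$ and the constants in Eq. (13) depend on $S$ only through $\alpha$. Write $R_j=\{|x|\le jw,\ |y|\le jw^2\}$. The field $\phi=S+\psi$ equals $S_+$ on $R_1$ and $S_-$ on $R_5\setminus R_4$.

*The tilted medium.* Define a law $Q$ by drawing the medium row by row. Within a row the $\omega_z$ are independent, with densities

$$\rho(\omega)(1+\theta_z\omega),\qquad \theta_z=\frac{J_z}{\epsilon\,b\,a(u_z)} .\tag{20}$$

If some $|\theta_z|$ in a row would exceed 1, we stop: we set $\theta=0$ in that row and in all later rows. The slugs are drawn from $f$ as before. Let $\mathcal N_v$ be the event of no stop upstream of $v$, and $\mathcal N$ the event of no stop at all.

Before a stop, the conditional mean of $\zeta_z$ is $J_z$. Subtracting from $\zeta$ its conditional mean gives a centred noise $\tilde\zeta$ under $Q$. By Eq. (13), $u=\phi+G*\tilde\zeta$ up to and including the row of the stop. Lemmas 1–3 therefore apply under $Q$.

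A stop at $z$ requires $\min(u_z,1-u_z)<C_1/(\epsilon w)$ for a constant $C_1$. Let $t$ be the largest integer with $\alpha'4^{-t}/2\ge C_1/(\epsilon w)$. For large $K_0$ we have $t\ge0$, and $w\le C4^t/\epsilon$. Summing Eq. (10) over the support of $J$ gives, for small $\epsilon$,

$$Q(\mathcal N^c)\le C\epsilon^{-3}\,64^t\,e^{-\alpha'^2(t+1)/8\epsilon^2}\le\tfrac14 .$$

Since $\ln(1+x)\le x$, the relative entropy of the density (20) with respect to $\rho$ is at most $b\theta_z^2$. The chain rule and Eqs. (11) and (13) give

$$H(Q|P)\le b\sum_z\langle\theta_z^2\rangle_Q\le C\epsilon^{-2}\sum_zJ_z^2\le Cw/\epsilon^2.\tag{21}$$

*The cluster.* Apply Lemma 3 with $n=w$ at each of the at most $Cw^3$ starting points. For large $K_0$ the total error $Cw^3e^{-cw^{1/3}}$ is below $1/4$. With $Q$-probability at least $1/2$, both of the following then hold:

1. Every dual path of $w$ steps inside $R_1$ crosses at least $\lambda w$ filled tubes.
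2. No path of filled tubes has $w$ consecutive nodes in $R_5\setminus R_4$.

By planar duality and property 1, at least $\lambda w$ filled tubes must be removed to separate the inlet side of $R_1$ from its outlet side. By Menger's theorem, $R_1$ contains at least $\lambda w$ filled paths between these sides with no tube in common. Each has at least $2w^2$ tubes.

Duality and property 1 also give a filled path across $R_1$ from left to right. This path meets all the others. One cluster thus has at least $2\lambda w^3$ tubes, and hence at least $\lambda w^3\ge s$ nodes. By property 2 it stays inside $R_5$.

Let $\mathcal E$ be the event that a cluster with at least $s$ nodes meets $R_1$ and stays inside $R_5$. We have shown that $Q(\mathcal E)\ge1/2$. The entropy inequality

$$-\ln P(\mathcal E)\le\frac{H(Q|P)+\ln2}{Q(\mathcal E)}$$

gives $P(\mathcal E)\ge e^{-Cw/\epsilon^2}$. Let $T\to\infty$. By translation invariance,

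$$P(s\le|\mathcal C|<\infty)\ge\frac{P(\mathcal E)}{|R_1|}\ge e^{-Cs^{1/3}/\epsilon^2}.$$

This completes the proof of Result 1. The clusters produced here have length of order $s^{2/3}$ along the flow and width of order $s^{1/3}$.

### D. Effect of saturation

**Result 2.** Fix $\alpha>0$ and let $\epsilon$ be small. Let $E$ be any event determined by the slugs in the tubes with source in $\Lambda_L$. For all $S,S'\in[\alpha,1-\alpha]$,

$$|P_S(E)-P_{S'}(E)|\le C\,\epsilon^{-1}L^{1/2}\,|S-S'|.\tag{22}$$

The idea is to raise $S$ while changing the medium so that the added fluid passes around the window.

*A compensated derivative.* Define

$$K(\omega)=\frac1{\rho(\omega)}\int_{|\omega|}^1t\rho(t)\,dt$$

where $\rho>0$. The monotonicity of $\rho$ gives $0\le K\le1/2$. Integration by parts gives $\langle Kg'\rangle=\langle\omega g\rangle$ for every continuously differentiable $g$. In particular $\langle K\rangle=b$.

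Use Eq. (12) with $w=L$ and with $\Phi=-1$ on $[-3,3]^2$. Introduce the operator

$$X=\partial_S+\sum_z\frac{J_zK(\omega_z)}{\epsilon\,b\,a(u_z)}\,\partial_{\omega_z},$$

and put $W_v=Xu_v$. Then $X\zeta_z=J_z+\xi_z$, where

$$\xi_z=\epsilon\,\omega_z\,a'(u_z)W_z+J_z\Big(\frac{K(\omega_z)}b-1\Big).$$

Both $u_z$ and $W_z$ depend only on upstream rows, so the $\xi_z$ are martingale differences. Applying $X$ to Eq. (4) gives

$$W=1+\psi+G*\xi .\tag{23}$$

*The response inside the window.* Burkholder's inequality [18], followed by Minkowski's, gives $\|\sum_id_i\|_4^2\le B\sum_i\|d_i\|_4^2$ for martingale differences, with a universal constant $B$. Here $\|\cdot\|_4=\langle(\cdot)^4\rangle^{1/4}$.

Put $q_v=\|W_v\|_4^2$. We have $\|\xi_z\|_4^2\le2\epsilon^2q_z+C/L^2$. If $4B\epsilon^2\le1/2$, Eq. (23) yields

$$q_v\le2(1+\psi_v)^2+\frac C{L^2}+\frac12\sum_zG(v-z)^2q_z .$$

By Eq. (6), $G^2$ is a probability distribution. Let $Y_1,Y_2,\dots$ be independent steps drawn from it. At finite $T$ the $q_z$ upstream of $v$ are bounded, so iteration gives

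$$q_v\le\frac C{L^2}+2\sum_{k\ge0}2^{-k}\big\langle(1+\psi_{v-Y_1-\dots-Y_k})^2\big\rangle .\tag{24}$$

Measure distances by $\|(x,t)\|=|x|+|t|^{1/2}$, which is subadditive. Equation (5) gives $G(z)^2\le C\|z\|^{-4}$, and a ball of radius $R$ contains $O(R^3)$ nodes. Hence $P(\|Y\|>R)\le C/R$.

The bounded function $1+\psi$ vanishes within distance $L$ of $\Lambda_L$. For $v\in\Lambda_L$, the $k$th average in Eq. (24) is therefore at most $CkP(\|Y\|>L/k)\le Ck^2/L$. It follows that $q_v\le C/L$. Since $Xf_{v,\pm}=W_v\pm(J_v+\xi_v)$, we also have

$$\|Xf_e\|_4^2\le C/L\tag{25}$$

for every tube with source in $\Lambda_L$.

*The derivative of the probability.* Let $F$ be the probability of $E$ given the medium. It is a polynomial in the $f_e$ of the window. Let $N_e$ be the number of non-wetting slugs in tube $e$.

Write $\partial_SF$ as $XF$ minus the terms in $\partial_{\omega_z}$. Integrate these terms by parts, using that $u_z$ does not depend on $\omega_z$. In $XF$, differentiate the binomial weights of the slugs. The result is

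$$\frac{dP_S(E)}{dS}=\big\langle1_E\,(Z_2-Z_1)\big\rangle,\tag{26}$$

$$Z_1=\sum_z\frac{J_z\,\omega_z}{\epsilon\,b\,a(u_z)},\qquad Z_2=\sum_e(Xf_e)\,\frac{N_e-mf_e}{f_e(1-f_e)},$$

where $e$ runs over the tubes of the window. The terms within each sum are orthogonal. Equations (11), (13) and (25) give

$$\langle Z_1^2\rangle\le\frac C{\epsilon^2}\sum_zJ_z^2\le\frac{CL}{\epsilon^2},$$

$$\langle Z_2^2\rangle\le m\sum_e\|Xf_e\|_4^2\,\big\langle[f_e(1-f_e)]^{-2}\big\rangle^{1/2}\le CL .$$

The Cauchy–Schwarz inequality bounds Eq. (26) by $C\epsilon^{-1}L^{1/2}$. Integrating over $S$ and letting $T\to\infty$ proves Result 2.

*Three dimensions.* Consider the diamond network, whose junctions split along $x_1$ in even layers and along $x_2$ in odd layers. We keep the rule (2). Equation (3) holds with $\mathsf A_i,\nabla_i$ alternating between the two directions.

The telescoping identity, the convergence to a steady state and Lemma 1 carry over, with $I$ now having at least $t+1$ nodes. The walk is a product of two one-dimensional walks. Thus $|G|\le C\|z\|^{-3}$ and $P(\|Y\|>R)\le C/R^2$.

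Take $h=L^2H(x_1/L,x_2/L,y/L^2)$, where $H$ is smooth, compactly supported and equal to $-\xi_1\xi_2$ on $[-3,3]^3$. Put $\psi=\nabla_1\nabla_2h$. In a layer that splits along $x_i$, put $J_y=\nabla_{i'}(h_{y+1}-\mathsf A_ih_y)$, where $i'$ is the other direction.

Then $\psi=G*J$, and $\psi=-1$ within distance $L$ of the cube of half-side $L$. Moreover $|J|\le C/L$ and $\sum J^2\le CL^2$. The steps above give $q_v\le C/L^2$, $\langle Z_1^2\rangle\le CL^2/\epsilon^2$ and $\langle Z_2^2\rangle\le CL$. For events in the cube we obtain

$$|P_S(E)-P_{S'}(E)|\le C\epsilon^{-1}L\,|S-S'|.\tag{27}$$

### E. Scaling analysis

Let $\Pi_L(S)$ be the probability that a cluster crosses $\Lambda_L$ in a chosen direction. For small $\epsilon$, Lemma 3 shows that $\Pi_L\to0$ at a fixed saturation below $S_0$, and that $\Pi_L\to1$ at a fixed saturation above it. By Eq. (22), the rise from $1/4$ to $3/4$ takes an interval

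$$\Delta S\ge c\,\epsilon\,L^{-1/2}.\tag{28}$$

This bound involves no scaling assumption. If the finite-size form $\Pi_L=\mathcal F[(S-S_c)L^{1/\nu}]$ used in Ref. [1] holds, then Eqs. (22) and (27) require

$$\nu\ge2\quad(d=2),\qquad\qquad\nu\ge1\quad(d=3).\tag{29}$$

As in Ref. [10], this is the finite-size exponent of disorder-averaged probabilities.

Ordinary percolation has $\nu=4/3$ in two dimensions, a value proved for the triangular lattice [19], and $\nu\approx0.876$ in three [20]. Both are excluded. In two dimensions the ordinary width $L^{-3/4}$ violates Eq. (28) once $L\gg\epsilon^{-4}$, so smaller systems may still show effective exponents.

The Fisher exponent, in contrast, cannot signal the difference by falling below 2. Reference [1] reconciled $\tau<2$ with a finite saturation through a cluster count $N(s,L)\propto L^\chi s^{-\tau}$ with $\chi=1.8$. In our steady state the mean number of clusters of size $s$ in a window is asymptotically proportional to $n_sL^2$, and $n_s>0$ by Eq. (19). A power law that describes this count from a fixed size up to a diverging cutoff must therefore have $\chi=2$. The classical sum rule $\sum_ssn_s\le1$ [21] then forces $\tau>2$.

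We add two remarks on the full dynamic model. They rest on linearization and are not proofs.

First, a small divergence-free change of the total flux drops out of the non-wetting volume balance at first order. This is so whether it comes from tube conductances or from capillary pressure. We therefore expect Eq. (8), and the mechanism behind it, to be general.

Second, averaging Eq. (3) along the flow on an $L_x\times L_y$ torus gives $\bar u(x+1)-\bar u(x)=\bar\zeta(x+1)+\bar\zeta(x)+{\rm const}$. If $\zeta$ is treated as independent noise, this leaves saturation bands of amplitude $\epsilon(L_x/L_y)^{1/2}$, which do not vanish in a large square cell. Numerical tests with biperiodic boundaries should thus use cells much longer than they are wide.

## V. Conclusion

We have analysed the clusters of steady-state two-phase flow in a disordered network with weakly selective junctions. The results hold for a whole family of junction rules and disorder distributions.

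The cutoff of the cluster distribution is not exponential. Below the threshold of the unbiased network it is $\exp[-\Theta(\epsilon^{-2}s^{1/3})]$ for large clusters, and at no saturation does it decay faster. The transition is too broad for ordinary percolation, in both two and three dimensions. The departure from percolation suggested by the simulations of Ref. [1] is thus a theorem in this model, while an asymptotic exponent $\tau<2$ is ruled out.

We have not proved that the distribution at $S_c$ is a power law, and we have not found its exponent. The upper bound (16) leaves out a neighbourhood of $S_c$ that shrinks with $\epsilon$. These questions remain open, as does the extension to small capillary numbers, where the total flux depends strongly on the menisci.

## References

[1] T. Ramstad and A. Hansen, Phys. Rev. E **73**, 026306 (2006); arXiv:cond-mat/0511599.

[2] K. T. Tallakstad *et al.*, Phys. Rev. Lett. **102**, 074502 (2009); Phys. Rev. E **80**, 036308 (2009).

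[3] M. Erpelding *et al.*, Phys. Rev. E **88**, 053004 (2013).

[4] G. Tørå, T. Ramstad and A. Hansen, EPL **87**, 54002 (2009).

[5] S. Sinha, H. Carmona, J. S. Andrade Jr. and A. Hansen, arXiv:2603.08586.

[6] S. N. Coppersmith, C.-h. Liu, S. Majumdar, O. Narayan and T. A. Witten, Phys. Rev. E **53**, 4673 (1996).

[7] R. Rajesh and S. N. Majumdar, Phys. Rev. E **62**, 3186 (2000).

[8] J. Watson and D. S. Fisher, Phys. Rev. B **54**, 938 (1996).

[9] T. Vojta and R. Dickman, Phys. Rev. E **93**, 032143 (2016).

[10] J. T. Chayes, L. Chayes, D. S. Fisher and T. Spencer, Phys. Rev. Lett. **57**, 2999 (1986).

[11] S. Muirhead and F. Severo, arXiv:2206.10723.

[12] X. Li and A.-S. Sznitman, Electron. J. Probab. **19**, no. 17 (2014).

[13] H. Kesten and V. Sidoravicius, Electron. J. Probab. **8**, no. 5 (2003).

[14] J. T. Cox, A. Gandolfi, P. S. Griffin and H. Kesten, Ann. Appl. Probab. **3**, 1151 (1993).

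[15] M. Hairer and J. C. Mattingly, Ann. Math. **164**, 993 (2006).

[16] G. Grimmett, *Percolation*, 2nd ed. (Springer, Berlin, 1999).

[17] M. Aizenman, J. T. Chayes, L. Chayes, J. Fröhlich and L. Russo, Commun. Math. Phys. **92**, 19 (1983).

[18] D. L. Burkholder, Ann. Probab. **1**, 19 (1973).

[19] S. Smirnov and W. Werner, Math. Res. Lett. **8**, 729 (2001).

[20] J. Wang, Z. Zhou, W. Zhang, T. M. Garoni and Y. Deng, Phys. Rev. E **87**, 052107 (2013).

[21] D. Stauffer and A. Aharony, *Introduction to Percolation Theory*, 2nd ed. (Taylor & Francis, London, 1994).
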